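# Stability Islands and a Shnirelman Peak in a Yang–Mills–Higgs System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially homogeneous SU(2) Yang–Mills–Higgs system, whose level spacings are believed to pass from the Wigner law to the Poisson law as the Higgs vacuum grows. We prove that in the semiclassical limit the spacing distribution of the four parity blocks has an atom at zero, for every value of the classical parameter. On the ordered side the atom holds more than 9.7% of the spacings. On the chaotic side an atom remains after all symmetries have been removed. Its origin is classical: outside a sparse set of energies, the shell of energy $E$ contains at least $c\log E$ stability islands that break time reversal.

## 1 Introduction

Homogeneous gauge fields are among the simplest field theories that show chaos, and a Higgs condensate is known to make their motion more regular [1,2]. For the quantum levels one expects Wigner statistics when the motion is chaotic, Poisson statistics when it is regular, and a superposition in between [3].

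Freezing the Higgs field at its vacuum value $v$ and keeping two components of the SU(2) gauge field gives the Yang–Mills–Higgs (YMH) Hamiltonian [2,4]

$$H=\tfrac12(p_1^2+p_2^2)+g^2v^2(q_1^2+q_2^2)+\tfrac12g^2q_1^2q_2^2 ,\tag{1}$$

also known as the Pullen–Edmonds model [5]. Salasnich [4] placed a single chaos–order transition at $E=6g^2v^4$. He pooled the spacings of the lowest 100 levels of the four parity blocks and found that the Brody parameter falls from $0.92$ to $0.01$ as $v$ grows. This Wigner–Poisson transition, seen also in [6], is the accepted picture [7]. The evidence is numerical, and we know of no theorem on the spacing distribution $P(s)$ of (1).

Put $(q_1,q_2)=\sqrt2\,v\,(x,y)$ and $H=4g^2v^4\,\mathcal H$. Then

$$\mathcal H=\tfrac12(p_x^2+p_y^2+x^2+y^2+x^2y^2),\qquad \varepsilon=\frac{E}{4g^2v^4},\qquad \hbar=\frac1{2\sqrt2\,gv^3},\tag{2}$$

where $\varepsilon$ is the scaled energy and $\hbar$ the effective Planck constant. The transition of [4] lies at $\varepsilon=3/2$. The laws of Wigner and Poisson concern the limit of many levels at fixed classical dynamics, that is, $\hbar\to0$ at fixed $\varepsilon$.

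In this paper we prove three results.

- For all large $\varepsilon$ outside a sparse set, the flow has at least $c\log\varepsilon$ KAM islands. None is mapped to itself by time reversal combined with a spatial symmetry (Theorem 1).
- At high energy, $P(s)$ has an atom at $s=0$ in every symmetry class (Theorem 2).
- The statistic of [4] has such an atom for every $\varepsilon>0$. Its mass exceeds $0.097$ for small $\varepsilon$ (Theorem 3).

The closest classical result is the stable orbit found numerically in the pure $x^2y^2$ potential by Dahlqvist and Russberg [8]; see also [9]. Computer-assisted KAM proofs exist for homogeneous quartic potentials [10], and a scaling of their sections near axial orbits was observed in [11]. Stable orbits produced by slow passage through a singularity are constructed, for other systems, in [12,13].

That tori exchanged by time reversal produce nearly degenerate levels is Shnirelman's idea [14,15]. A semiclassical version, based on quantizing a smoothed indicator function, is due to Dobrokhotov and Rouleux [16]. We use the same device in a short self-contained form that treats each symmetry class. The main new step is to prove that (1) has such tori.

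## 2 Classical islands on both sides of the transition

The system is invariant under time reversal and under the group $C_{4v}$ generated by the sign changes of $x,y$ and the exchange $x\leftrightarrow y$.

An *island* is an invariant closed solid torus in an energy shell whose boundary carries a Diophantine quasi-periodic flow. It is *one-way* if it is disjoint from the time reverse of each of its $C_{4v}$ images. A *tube* is a family of islands over an interval of energies whose boundary tori have a fixed rotation number and depend smoothly on the energy.

**Theorem 1.** *There are $c,\nu>0$ and an open set $\mathcal G$ of energies such that:*

*(a) for all large $\varepsilon$, the set $[\varepsilon,\varepsilon+\sqrt\varepsilon\,]\setminus\mathcal G$ has measure at most $\varepsilon^{1/2-\nu}$;*

*(b) for $\varepsilon\in\mathcal G$ the shell $\mathcal H=\varepsilon$ contains at least $c\log\varepsilon$ disjoint one-way islands, each belonging to a tube. In particular the flow on it is not ergodic.*

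We use the following standard facts about real-analytic area-preserving maps of a disc.

**(K1)** [17] Analytic invariant circles with Diophantine rotation number and nonzero twist exist in two situations:

- arbitrarily near an elliptic fixed point that has no resonance of order $\le4$ and a nonzero first Birkhoff coefficient;
- for small $\kappa$, near a closed level curve of a Hamiltonian $\bar K$ at which the period has nonzero derivative, if the map is the time-$\kappa$ flow of $\bar K$ up to $O(\kappa^2)$ on a complex neighbourhood.

**(K2)** [18] Such a circle persists, with the same rotation number, under area-preserving perturbations that are small on a fixed complex neighbourhood. The circle and its conjugacy to a rotation depend smoothly on parameters.

### 2.1 The Poincaré map at high energy

Write $x=\sqrt{2\mathcal I}\sin\tau$, $p_x=\sqrt{2\mathcal I}\cos\tau$, $p=p_y$ and $\varepsilon=A^2/2$. In this section $s$ stands for $\sin\tau$. Then

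$$\mathcal H=\mathcal I(1+s^2y^2)+\tfrac12(p^2+y^2),$$

so $\tau$ increases along orbits. With $\tau$ as time, the motion on the shell has the Hamiltonian $\varepsilon-\mathcal I$, which equals

$$K=\frac{K_0}{1+s^2y^2},\qquad K_0=\tfrac12\left[p^2+(1+A^2s^2)y^2\right].\tag{3}$$

The phase-space volume is $d\varepsilon\,d\tau\,dy\,dp/(1+s^2y^2)$.

On the sections $\tau\equiv\pi/2\pmod\pi$ we use the coordinates $Y=\sqrt A\,y$ and $Z=p/\sqrt A$. Let $F$ be the map from $\tau=-\pi/2$ to $\tau=\pi/2$. It is odd and area-preserving, and its iterates give all later sections. The symmetries act as follows:

- $x\to-x$ shifts $\tau$ by $\pi$;
- $y\to-y$ is $(Y,Z)\to-(Y,Z)$;
- time reversal is $(Y,Z)\to(Y,-Z)$.

Allowing complex $Y,Z$, put $z=(Y+iZ)/\sqrt2$, $z^*=(Y-iZ)/\sqrt2$ and $J=zz^*$. Define

$$R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad S=\begin{pmatrix}\sqrt2&1\\1&\sqrt2\end{pmatrix},\qquad T=R_{A-\pi J/2}.$$

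Thus $R_\theta$ multiplies $z$ by $e^{-i\theta}$, and $T$ is a twist map. The next two lemmas show that $F$ is close to $TST$ for large $A$.

**Lemma 1.** *The map generated by $K_0$ is $F_{\rm lin}=R_ASR_A+O(A^{-1}\log A)$.*

*Let $u$ solve $\ddot u+(1+A^2s^2)u=0$ with $u(\pi/2)=A^{-1/2}$ and $\dot u(\pi/2)=-iA^{1/2}$. Put $\Omega=\sqrt A+As$ and $\psi=A\cos\tau$. On $[0,\pi/2]$ we have $u=O(\Omega^{-1/2})$ and $\dot u=O(\Omega^{1/2})$. For $\tau\ge A^{-1/2}$,*

$$\big((As)^{1/2}u,\ (As)^{-1/2}\dot u\big)=e^{i\psi}(1,-i)+O\big(1/(A\tau^2)\big).\tag{4}$$

*Proof.* Put $t=2\sqrt A\sin(\tau/2)$ and $y=\dot t^{-1/2}W(t)$. Then $t\dot t=As$ and $t^2/2=A-\psi$. The equation becomes

$$W''+(t^2+O(1/A))W=0,\qquad |t|\le t_*=\sqrt{2A}.$$

Let $\mathbf W=(\langle t\rangle^{1/2}W,\langle t\rangle^{-1/2}W')$, where $\langle t\rangle=\max(1,|t|)$.

For $t>0$ the even and odd solutions of $W''+t^2W=0$ are multiples of the Bessel functions $\sqrt t\,J_{\mp1/4}(t^2/2)$. Let $e=(1,0)$. Suitably normalized, the two solutions have bounded $\mathbf W$, equal up to $O(t^{-2})$ to

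$$R_{t^2/2-\pi/8}\,e\qquad\text{and}\qquad R_{t^2/2-3\pi/8}\,e .$$

By parity their values at $-t$ are $R_{-t^2/2+\pi/8}\,e$ and $-R_{-t^2/2+3\pi/8}\,e$. One checks that

$$SR_{\pi/8}e=R_{-\pi/8}e,\qquad SR_{3\pi/8}e=-R_{-3\pi/8}e .$$

So the transfer matrix from $-t_*$ to $t_*$ is $R_ASR_A+O(1/A)$.

By variation of constants, the $O(1/A)$ term in the equation changes a transfer matrix by $O(A^{-1}\int dt/\langle t\rangle)$. This is $O(A^{-1}\log A)$ on the whole interval, and $O(t^{-2})$ on $[t,t_*]$. Finally $t\asymp\sqrt A\,\tau$, and for $|t|\geq1/2$ the vector $(|As|^{1/2}y,|As|^{-1/2}\dot y)$ equals $\mathbf W+O(t^{-2}|\mathbf W|)$. All the claims follow. ∎

**Lemma 2.** *Let $1\le\rho\le A^{1/10}$ and $\mathcal D_\rho=\{|z|,|z^*|\le\rho,\ |\mathrm{Im}\,J|\le1\}$. For large $A$ we have $F=N_+F_{\rm lin}N_-$, where $N_\pm$ are holomorphic on $\mathcal D_\rho$ and*

$$N_\pm=R_{-\pi J/2}+O(\rho^7/A).$$

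*Proof.* On $[0,\pi/2]$ make the canonical substitution

$$y=(zu+z^*\bar u)/\sqrt2,\qquad p=(z\dot u+z^*\dot{\bar u})/\sqrt2 .$$

Then $\dot z=-i\partial_{z^*}K_1$ and $\dot z^*=i\partial_zK_1$, with $K_1=K-K_0$. Let $N_+$ be the resulting map from $\tau=0$ to $\tau=\pi/2$.

For $|z|,|z^*|\le7\rho$, Lemma 1 gives $K_0=O(\Omega\rho^2)$ and $y^2=O(\rho^2/\Omega)$. Hence $K_1=-K_0s^2y^2+O(\rho^6/A)$. Inserting (4), we get

$$K_1=-s^2J^2-\tfrac12s^2J\left(z^2e^{2i\psi}+z^{*2}e^{-2i\psi}\right)+O(\rho^6/A).\tag{5}$$

For $\tau<A^{-1/2}$ this also holds, since all terms are then $O(\rho^6/A)$. By Cauchy's estimate, the gradient of the remainder is $O(\rho^5/A)$ for $|z|,|z^*|\le6\rho$.

Since $\dot\psi=-As$, an integration by parts gives, for any $C^1$ function $\Phi$,

$$\Big|\int_0^\tau s^2e^{\pm2i\psi}\,\Phi\Big|\le \frac CA\,\sup\big(|\Phi|+|\dot\Phi|\big).\tag{6}$$

Start in $\mathcal D_\rho$. As long as $|z|,|z^*|\le6\rho$, we have $\dot z,\dot z^*=O(\rho^3)$. The first term of (5) conserves $J$, so (6) gives $J=J(0)+O(\rho^6/A)$. Applying (6) again, the quantities

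$$z\,e^{-2iJ(0)\int_0^\tau s^2}\qquad\text{and}\qquad z^*e^{2iJ(0)\int_0^\tau s^2}$$

are constant up to $O(\rho^7/A)$. The exponentials and their inverses have modulus at most $e^{\pi/2}<5$, so the bound $6\rho$ is never reached. As $\int_0^{\pi/2}s^2=\pi/4$, this proves the claim for $N_+$.

On $[-\pi/2,0]$ the same argument, with $\bar u(-\tau)$ in place of $u(\tau)$, gives $N_-$. The two substitutions differ at $\tau=0$ by exactly $F_{\rm lin}$. ∎

### 2.2 One-way islands

Put $\beta=2A/\pi-1/2$ and $\alpha=3+2\sqrt2$. Take $J_1,J_2\in\beta+\mathbb Z$ with $J_1<J_2<\alpha J_1$, and define $\mu>0$ by

$$\mu^2=\frac{\pi^2}{32}\,(\alpha J_1-J_2)(J_2-J_1/\alpha).\tag{7}$$

We call the pair *admissible* if $J_*<J_1<A^\gamma$ and $|\mu-\mu_0|<\delta_0$.

**Proposition 1.** *The positive constants $\mu_0,\delta_0,J_*,\gamma$ can be chosen so that, for large $A$, every admissible pair gives a one-way island. It meets the sections in discs of area $\asymp J_1^{-2}$, on which $J=J_1+O(1/J_1)$ or $J=J_2+O(1/J_1)$. Its $C_{4v}$ images coincide or are disjoint. As $A$ varies with $\beta-J_1$ and $\beta-J_2$ fixed, the islands form a tube.*

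*Proof.* **Step 1: an exact factorization.** Let $Q=R_{\pi/2}$ and $G_i=R_{-\pi(J-J_i)}$. The map $G_i$ is the time-one flow of $-\frac\pi2(J-J_i)^2$. By the choice of $J_i$ we have $T^2=\pm QG_i=\pm G_iQ$ for $i=1,2$. Also $QSQ=-S^{-1}$. Therefore

$$T(TST)^2T^{-1}=T^2ST^2S=\pm\,G_1\circ(S^{-1}G_2S),\tag{8}$$

and $S^{-1}G_2S$ is the time-one flow of $-\frac\pi2(J\circ S-J_2)^2$.

In the canonical coordinates $\xi=(Y+Z)/\sqrt2$, $\eta=(Z-Y)/\sqrt2$,

$$J=\tfrac12(\xi^2+\eta^2),\qquad J\circ S=\tfrac12(\alpha\xi^2+\eta^2/\alpha).$$

Both flows fix the point $\xi_0,\eta_0>0$ at which $J=J_1$ and $J\circ S=J_2$. It is given by

$$\xi_0^2=\frac{J_2-J_1/\alpha}{2\sqrt2},\qquad \eta_0^2=\frac{\alpha J_1-J_2}{2\sqrt2},$$

so that $\mu=\frac\pi2\xi_0\eta_0$. For admissible pairs $\xi_0^2\asymp J_1$, $\eta_0^2\asymp1/J_1$ and $\vartheta:=\eta_0/\xi_0\asymp1/J_1$.

**Step 2: rescaling.** Introduce the chart

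$$\xi=\xi_0(1+\vartheta^2U)^{1/2},\qquad \eta=\eta_0X(1+\vartheta^2U)^{1/2}.\tag{9}$$

Its Jacobian is constant: $d\xi\wedge d\eta=\frac12\xi_0^2\vartheta^3\,dU\wedge dX$. With $w=X^2-1+\vartheta^2UX^2$ we find

$$J-J_1=\tfrac12\eta_0^2f_1,\qquad J\circ S-J_2=\tfrac12\eta_0^2f_2,\qquad f_1=U+w,\quad f_2=\alpha U+w/\alpha .$$

So (8), without its sign, becomes the composition $\Psi_{\mu,\vartheta}$ of the time-one flows of $-\frac\mu2f_2^2$ and $-\frac\mu2f_1^2$. It fixes $(U,X)=(0,1)$.

**Step 3: the twist.** Set $\vartheta=0$. The 3-jets of area-preserving maps fixing $(0,1)$ form a Lie group. By the Baker–Campbell–Hausdorff formula, the jet of $\Psi_{\mu,0}$ is that of the time-$(-\mu)$ flow of $\frac12(f_1^2+f_2^2)+O(\mu)$. Completing the square,

$$\tfrac12(f_1^2+f_2^2)=\frac{1+\alpha^2}2\Big(U+\frac{2(X^2-1)}{1+\alpha^2}\Big)^2+\frac{16}{1+\alpha^2}(X^2-1)^2 .$$

This Hamiltonian gives Duffing's equation $\ddot X=-64X(X^2-1)$. Oscillations of amplitude $a$ about $X=1$ have frequency $8\sqrt2\,(1-\frac34a^2+\dots)$.

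Hence, for small $\mu>0$, the fixed point of $\Psi_{\mu,0}$ is elliptic, with rotation angle of size $8\sqrt2\mu+O(\mu^2)$ and a nonzero first Birkhoff coefficient. Fix such a value $\mu_0$. Take it small enough that the flows move the polydisc $\mathcal P=\{|U|,|X-1|\le1/4\}$ only slightly. By (K1), $\Psi_{\mu_0,0}$ has a KAM circle $\mathcal C$ in the interior of $\mathcal P$.

**Step 4: the true map.** Let $\Psi$ be $\pm TF^2T^{-1}$, with the sign of (8), written in the chart (9). It preserves area.

Along the model orbits that start in $\mathcal P$, the only values taken by $J$ are $J_i+O(1/J_1)$. These orbits therefore stay well inside $\mathcal D_\rho$, with $\rho=C\sqrt{J_1}$. There every factor of the model map, and the inverse of the chart, has derivatives bounded by a fixed power of $J_1$. Lemmas 1 and 2 now give an absolute constant $k\ge5$ such that, on $\mathcal P$,

$$\Psi=\Psi_{\mu_0,0}+O\big(\delta_0+J_1^{-2}+J_1^kA^{-1}\log A\big).$$

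Take $\gamma=1/(2k)$, $\delta_0$ small and $J_*$ large. By (K2), $\Psi$ has a KAM circle near $\mathcal C$, depending smoothly on $A$. Undoing (9) and $T$, the circle bounds a closed disc $\Delta$ in the $(Y,Z)$ plane. This disc satisfies $F^2\Delta=\pm\Delta$ and has area $\asymp\xi_0^2\vartheta^3\asymp J_1^{-2}$.

**Step 5: symmetry.** The point (9) makes the angle $\arctan(\vartheta X)$ with the diagonal $Y=Z$. The map $T^{-1}$ rotates it by an odd multiple of $\pi/4$, plus $\frac\pi2(J-J_1)=\frac12\mu\vartheta f_1$. So all points of $\Delta$ lie on one side of a coordinate half-axis, at an angle between $\vartheta/2$ and $2\vartheta$ from it. Thus $\Delta$ lies in an open quadrant.

On $F\Delta$ we have $J=J_2+O(1/J_1)$, and $J_2>5J_1$. Hence the four discs $\pm\Delta$, $\pm F\Delta$ are disjoint. It follows that $\Delta$ sweeps out an island whose images under the sign changes coincide or are disjoint.

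The time reverses of these images meet the sections in the mirror images of the four discs under $Z\to-Z$. None of the mirror images meets $\pm\Delta$, whereas every orbit of the island does.

Finally, orbits of the island have $|y|=O(\rho A^{-1/4})<1$ at all times and reach $|x|>1$. So they lie in no image that involves $x\leftrightarrow y$. The island is one-way. ∎

### 2.3 Proof of Theorem 1

Let $\bar\beta\in[0,1)$ be the fractional part of $\beta$, and write $J_i=\bar\beta+n_i$. Put

$$\lambda=\alpha J_1-J_2=(\alpha-1)\bar\beta+\alpha n_1-n_2 .$$

By (7), $\mu^2=\frac{\pi^2}{32}\lambda(4\sqrt2J_1-\lambda)$. So there are $0<a_1<a_2$ such that, for large $n_1<A^\gamma-1$, the pair is admissible whenever

$$a_1/n_1\le\lambda\le a_2/n_1 .\tag{10}$$

Since $\alpha$ is a quadratic irrational, the numbers $\alpha n_1$ with $M\le n_1\le2M$ are $C/M$-dense modulo 1. Hence every interval of $\bar\beta$ of length $C_1/M$ contains an interval of length $c_1/M$ on which (10) holds, for one pair $(n_1,n_2)$ with $M\le n_1\le2M$.

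Fix an integer $L\ge\max(20,2C_1/c_1)$ and take $M=C_1L^k$, for $k\ge k_0$ large. Each $L$-adic interval of length $L^{-k}$ then has at least one of its $L$ children on which (10) holds at this scale. Mark one such child in each.

Under Lebesgue measure, the events "$\bar\beta$ lies in a child marked at step $k$" are independent and have probability $1/L$. The restriction $J_1<A^\gamma$ leaves $\ell\asymp\log A$ values of $k$. By Chernoff's bound, at least $\ell/(2L)$ of these events occur outside a set of $\bar\beta$ of measure $e^{-\ell/(8L)}\le A^{-c}$.

The values of $J_1$ obtained for different $k$ differ by a factor greater than $7>\alpha$, so the islands are disjoint. Let $\mathcal G$ be the set of large energies that have more than $c\log\varepsilon$ admissible pairs separated in this way. It is open, and (b) holds by Proposition 1.

When the energy runs over $[\varepsilon,\varepsilon+\sqrt\varepsilon\,]$, the parameter $\beta$ runs over an interval of length less than 1, and $d\varepsilon=\frac\pi2A\,d\beta$. This gives (a). ∎

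The single step $k=k_0$ gives a further fact. For a fixed interval of $\bar\beta$ and all large $A$, there is a one-way island whose discs have area at least $c$. Hence

$$\text{one-way tubes fill a volume}\ \ge c\,\varepsilon\ \text{ of }\ \{\varepsilon/2\le\mathcal H\le\varepsilon\}.\tag{11}$$

### 2.4 Islands at low energy

**Proposition 2.** *Let $0<\phi_0<\frac1\pi\arctan\frac1{\sqrt2}$. Every shell of small enough energy contains an island, belonging to a tube, that fills a fraction greater than $\phi_0$ of the shell. The islands of this tube are invariant under both sign changes and disjoint from their images under $x\leftrightarrow y$.*

*Proof.* In (3) put $y=A\sqrt{2j}\sin(\tau+\phi)$ and $p=A\sqrt{2j}\cos(\tau+\phi)$. The shell corresponds to the disc $j\le1/2$, of area $\pi$. The Hamiltonian for $(\phi,j)$ is

$$A^2j(1-2j)\sin^2\tau\,\sin^2(\tau+\phi)+O(A^4).$$

Put $\kappa=\pi A^2/8$. Up to $O(\kappa^2)$, the map $-F$ is then the time-$\kappa$ flow of

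$$\bar K=j(1-2j)(2+\cos2\phi).$$

For $0<k<1/8$, the component of $\bar K=k$ nearest the origin lies in $j<1/4$ and encloses the area

$$a(k)=\frac14\int_0^{2\pi}\Big(1-\sqrt{1-\frac{8k}{2+\cos2\phi}}\,\Big)d\phi .$$

The period is $a'(k)$, and $a''>0$. Moreover

$$a(1/8)=\frac\pi2-\int_0^1\frac{\sqrt2\,dt}{\sqrt{3-2t^2}}=\arctan\frac1{\sqrt2}.$$

Fix $k<1/8$ with $a(k)>\pi\phi_0$. Apply (K1) and (K2) on the quotient by $(y,p)\to-(y,p)$. We obtain a centrally symmetric $F$-invariant circle near $\bar K=k$, so the island it bounds is invariant under both sign changes. On this island $j$ stays below a constant less than $1/4$. Hence $p^2+y^2<p_x^2+x^2$ there, and the island is disjoint from its exchanged image. ∎

## 3 Quantum signature of the islands

Let $\hat{\mathcal H}$ be the Schrödinger operator of (2). A *symmetry class* is a space of wave functions with $\psi\circ\sigma=\chi(\sigma)\psi$ for all $\sigma\in\Gamma$, where $\Gamma$ is a subgroup of $C_{4v}$ and $\chi:\Gamma\to\{\pm1\}$ is a character.

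This covers the four parity blocks of [4]. It also covers the five fully desymmetrized spectra: the four one-dimensional representations of $C_{4v}$, and the even–odd block, which carries the two-dimensional one.

Let $\varepsilon_1\le\varepsilon_2\le\dots$ be the levels of a class. By Weyl's law, the number of them in a compact interval $I$ is

$$\mathcal N(I)\sim(2\pi\hbar)^{-2}\,|\Gamma|^{-1}\,\mathrm{vol}\,\mathcal H^{-1}(I).\tag{12}$$

Define

$$m(I)=\liminf_{\hbar\to0}\frac{\#\{j:\ \varepsilon_j,\varepsilon_{j+1}\in I,\ \ \varepsilon_{j+1}-\varepsilon_j\le\hbar^{5/2}\}}{\mathcal N(I)} .$$

After unfolding with (12), the spacings counted here are $O(\hbar^{1/2})$. So every limit of $P(s)$ in the window $I$ has an atom of mass at least $m(I)$ at $s=0$. The Wigner, GOE, Poisson, Brody and Berry–Robnik laws have no atom, so $m(I)>0$ excludes all of them.

**Theorem 2.** *In every symmetry class, $m(I)>0$ whenever the interior of $I$ meets $\mathcal G$. This includes every window $[\varepsilon,\varepsilon+2\varepsilon^{1/2-\nu}]$ with $\varepsilon$ large. Moreover, for all large $\varepsilon$,*

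$$m([0,\varepsilon]),\quad m([\varepsilon/2,\varepsilon])\ \ge\ \frac{c}{\sqrt\varepsilon\,\log\varepsilon}.$$

**Theorem 3.** *In the even–even and odd–odd blocks, $m([0,\varepsilon])>0$ for every $\varepsilon>0$, and*

$$\liminf_{\varepsilon\to0}m([0,\varepsilon])\ge\frac1\pi\arctan\frac1{\sqrt2}=0.1959\ldots$$

*If the spacings of the four parity blocks are pooled, as in [4], there is an atom for every $\varepsilon>0$, and the bound is $0.0979\ldots$*

Both theorems follow from the next proposition.

**Proposition 3.** *Let $\mathcal U\subset\mathcal H^{-1}(I)$ be a finite disjoint union of tubes, disjoint from its image $\iota\,\mathcal U$. Assume one of the following:*

*(i) $\iota$ is time reversal, $\mathcal U$ is $C_{4v}$-invariant, and the class is arbitrary;*

*(ii) $\iota$ is the exchange $x\leftrightarrow y$, $\mathcal U$ is invariant under the sign changes, and the class is even–even or odd–odd.*

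*Then $m(I)\ge\mathrm{vol}\,\mathcal U/\mathrm{vol}\,\mathcal H^{-1}(I)$.*

*Proof.* **Step 1: an almost conserved boundary.** Let $D=\{\mathcal H,\cdot\}$. We show that the boundary tori of a tube have, for every $k$, a smooth defining function $r$, positive inside, with $Dr=O(r^k)$.

On such a torus the flow is a suspension of a Diophantine rotation. So in suitable angles $\varphi$ it is $\omega\cdot\partial_\varphi$, where $\omega$ is a multiple of a fixed Diophantine vector. Choose a transverse coordinate $r_0$ in the shell so that the Liouville measure is $d\varphi\,dr_0$. Since $D$ has zero divergence, $Dr_0=O(r_0^2)$.

Suppose that $r=r_0+O(r_0^2)$ and $Dr=r_0^k\,w(\varphi)+O(r_0^{k+1})$ for some $k\ge2$. The flux of $D$ through the torus $r=t$ is zero. It also equals $t^k\int w\,d\varphi+O(t^{k+1})$, so $\int w=0$. We can therefore solve $\omega\cdot\partial_\varphi f=w$. Replacing $r$ by $r-r_0^kf$ raises $k$ by one. Every step is smooth in the energy. We stop at $k=10$.

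**Step 2: an almost conserved observable.** Let $\Theta$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. For each tube take a smooth cutoff $0\le\zeta\le1$, supported in the interior of its energy interval. Use the same cutoff for tubes related by symmetry.

Put $a=\zeta(\mathcal H)\Theta(r/\delta)$ near the boundary tori, $a=\zeta(\mathcal H)$ further inside the tubes, and $a=0$ elsewhere. Average $a$ over the group named in (i) or (ii), and set

$$b=a-a\circ\iota .$$

As $\delta\to0$, $b$ converges in $L^2$ to a function $b_0$ with $|b_0|\le1$. By the choice of the cutoffs, $\|b_0\|_2^2$ is as close as we wish to $2\,\mathrm{vol}\,\mathcal U$. The transition layer has volume $O(\delta)$, so

$$\|Db\|_2^2=O(\delta^{19}),\qquad\|\partial^3b\|_2^2=O(\delta^{-5}).$$

Let $B$ be the Weyl quantization of $b$. For Weyl operators the Hilbert–Schmidt norm is exactly

$$\|B\|_{\rm HS}=(2\pi\hbar)^{-1}\|b\|_2 .\tag{13}$$

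The potential is quartic, so the Moyal bracket terminates. The symbol of $[\hat{\mathcal H},B]$ is $\pm i\hbar Db$, plus $\hbar^3$ times products of third derivatives of the potential and of $b$. Taking $\delta=\hbar^{1/6}$ gives

$$\|[\hat{\mathcal H},B]\|_{\rm HS}^2\le C(\delta^{19}+\hbar^4\delta^{-5})=O(\hbar^{19/6}).\tag{14}$$

**Step 3: isolated levels carry little of $B$.** The operator $B$ is self-adjoint and preserves the class. There is an orthonormal eigenbasis $\psi_j$ of the class with $\langle\psi_j,B\psi_j\rangle=0$:

- In case (i) the kernel of $B$ is imaginary, and we take real eigenfunctions.
- In case (ii) $B$ anticommutes with the exchange, and we take eigenfunctions of definite exchange parity.

Let $d_j=\min_{l\ne j}|\varepsilon_l-\varepsilon_j|$. Since the diagonal of $B$ vanishes,

$$\sum_jd_j^2\,\|B\psi_j\|^2\le\sum_{j,l}(\varepsilon_l-\varepsilon_j)^2|\langle\psi_l,B\psi_j\rangle|^2\le\|[\hat{\mathcal H},B]\|_{\rm HS}^2 .$$

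With (14), this yields

$$\sum_{d_j>\hbar^{5/2}}\|B\psi_j\|^2=O(\hbar^{-11/6})=o(\hbar^{-2}).\tag{15}$$

**Step 4: counting.** We use three further estimates.

- (α) $\sum_j\|B\psi_j\|^2=(2\pi\hbar)^{-2}|\Gamma|^{-1}(\|b_0\|_2^2+o(1))$.
- (β) The levels outside $I$ contribute $o(\hbar^{-2})$ to this sum.
- (γ) For any set of $n=O(\hbar^{-2})$ levels, the partial sum is at most $n+o(\hbar^{-2})$.

By (13) and $L^2$ approximation, it suffices to prove these for a fixed real smooth symbol. We may take it bounded by 1 and compactly supported over the interior of $I$.

Then (β) follows from the semiclassical functional calculus, and (γ) from the bound $\|B\|\le1+o(1)$ [19]. For (α), the sum is $|\Gamma|^{-1}\sum_\sigma\chi(\sigma)\,\mathrm{Tr}(\sigma B^2)$. The term $\sigma=1$ is given by (13). The kernel of $B$ decays rapidly at distances beyond $\hbar$ from the diagonal. So each other term comes from an $O(\hbar)$ neighbourhood of the fixed line or point of $\sigma$, and is $O(\hbar^{-1})$.

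By (15) and (α)–(γ), at least

$$(2\pi\hbar)^{-2}|\Gamma|^{-1}\big(\|b_0\|_2^2-o(1)\big)$$

levels in $I$ have $d_j\le\hbar^{5/2}$. One small spacing accounts for at most two of them. Divide by (12) and let $\|b_0\|_2^2\to2\,\mathrm{vol}\,\mathcal U$. ∎

**Proof of Theorem 2.** If the interior of $I$ meets $\mathcal G$, apply case (i) to the union of the $C_{4v}$ images of a one-way tube over a subinterval of $I$. The statement on short windows follows from Theorem 1(a).

For the lower bound use the tubes of (11). On $\{\mathcal H\le\varepsilon\}$ we have $|x|,|y|,|xy|\le\sqrt{2\varepsilon}$ and $p_x^2+p_y^2\le2\varepsilon$. The volume of this set is therefore $O(\varepsilon^{3/2}\log\varepsilon)$, and the bound follows. ∎

**Proof of Theorem 3.** Every window $[0,\varepsilon]$ contains a tube of Proposition 2, so case (ii) gives $m>0$.

For small $\varepsilon$, compactness lets us cover all but an arbitrarily small part of $[0,\varepsilon]$ by finitely many disjoint intervals, each carrying such a tube. Hence $m([0,\varepsilon])\ge\phi_0$ for small $\varepsilon$, whenever $\phi_0<\frac1\pi\arctan\frac1{\sqrt2}$. By (12), these two blocks supply asymptotically half of the pooled spacings. ∎

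## 4 Conclusions

In the semiclassical limit, the pooled spacing distribution of the YMH system is never of Wigner, Poisson or Brody type. On the ordered side the obstruction is large. It comes from the exchange symmetry, which the parity blocks leave unresolved.

On the chaotic side the obstruction survives full desymmetrization. It comes from one-way islands, which appear when $J_2/J_1$ approximates $3+2\sqrt2$ closely. Outside a sparse set of energies, their number grows at least logarithmically with the energy.

These results concern $\hbar\to0$, and they do not contradict the histograms of [4], where $\hbar$ lies between $0.2$ and $0.36$. Our lower bound on the atom is small at high energy, so the Wigner law may remain a good approximation there. We have not determined the continuous part of $P(s)$, nor whether one-way islands exist at the energies outside $\mathcal G$.
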